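\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\la{\langle}
\def\ra{\rangle}
\def\L{\Lambda}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\Sym{\mathrm{Sym}}
\def\End{\mathrm{End}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\spin{\mathfrak{spin}}
\def\sp{\mathfrak{sp}}
\def\ee{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\mm{\mathfrak{m}}
\def\uu{\mathfrak{u}}
\def\zz{\mathfrak{z}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}

\title{Counting invariant four-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by elementary linear algebra that an irreducible subalgebra of $\so(\mm)$ with $\ell$ minimal
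ideals fixes at least $\ell-1$ independent four-forms, with equality exactly for $s$-representations.
This gives a single short proof of the real, complex and quaternionic criteria of Moroianu and
Semmelmann and of their converses. Their three classification theorems and their result on the
half-spin representation of $\spin(16)$ follow without Betti numbers or computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

This note has its origin in the answer given by Moroianu and Semmelmann \cite{ms} to a question of
Baez \cite[p.~200]{baez}, who asked for a conceptual reason why $\spin(16)\oplus\Sigma_{16}^+$
satisfies the Jacobi identity. They showed that the half-spin representation $\Sigma^+_{16}$ carries no
invariant four-form. By a criterion of Kostant \cite{ko56} and of Heintze and Ziller \cite{hz}, it is
therefore an $s$-representation, that is, the isotropy representation of a symmetric space.

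The main results of \cite{ms} extend this link to representations of complex and quaternionic type,
and use it to classify the complex representations $V$ of three kinds: those with a real structure
and no invariant in $\L^4V$, those for which $\L^2V$ is irreducible, and those with a quaternionic
structure for which $\L^2_0V$ is irreducible. The second list goes back to Dynkin
\cite[Thm.~4.7]{dynkin}, and related correspondences with symmetric spaces were studied by Wang and
Ziller \cite{wz}. The proofs in \cite{ms} use a tensor product argument to exclude non-simple algebras,
and two contraction computations to determine a sign. The converse statements rest on de Rham theory and
the Poincar\'e polynomials of the symmetric spaces, and in the quaternionic case on a computer check.

We replace these steps by one statement, Theorem \ref{main}: if $\kk\subset\so(\mm)$ is irreducible
and has $\ell$ minimal ideals, then
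$$\dim(\L^4\mm)^\kk\ge\ell-1,$$
and equality holds if and only if $\mm$ is an $s$-representation. The reason is that each ideal
defines an invariant four-form, and these $\ell$ forms have pairwise negative scalar products. Hence
they satisfy at most one linear relation, whose coefficients can be taken positive. Such a relation is
the Jacobi identity, and the Jacobi identity implies that the $\ell$ forms span all invariants. The
argument does not distinguish between real, complex and quaternionic type.

The criteria of \cite{ms} and their converses are the cases $\ell=1,2$ (Corollary \ref{crit}). The
classification results are Theorems \ref{real}, \ref{com} and \ref{quat}. As in \cite{ms}, their
tables are read off from \'E.~Cartan's list of symmetric pairs. This list plays no part in Sections 2
and 4, and no result of \cite{ms} is assumed anywhere. In the last section we treat the spin
representations leading to $\ff_4$, $\ee_6$, $\ee_7$ and $\ee_8$, without decomposing any exterior
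power. We do not discuss the supplementary result of \cite{ms} on spin representations of Lie type.

Several ingredients are known. The trace formula \eqref{trace} appears in Daboul's proof
\cite[(44)]{daboul} of the symmetric space theorem of Goddard, Nahm and Olive \cite{gno}. Following an
idea of Witt \cite{witt}, she uses it to compute the norm of the Jacobiator, and our verification of the
Jacobi identity in Section 4 is an instance of that method. The sign argument in Lemma \ref{obtuse} is
the one familiar from Dynkin diagrams. Formula \eqref{casimir} belongs to the theory of the Casimir
operator on exterior algebras developed by Kostant \cite{ko65} and Panyushev \cite{pan}. The value
$\ell-1$ for a symmetric space can also be obtained from H.~Cartan's model for the cohomology of
homogeneous spaces, {\em cf.} \cite{bcm}, and for simple $\kk$ it is due to Kostant \cite{ko56}. What we
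have not found in the literature is the inequality for arbitrary irreducible representations together
with its equality case, which is what shortens the proofs.

\section{A numerical characterization of $s$-representations}

Let $\mm$ be a Euclidean space of dimension $N$. We identify $\so(\mm)$ with $\L^2\mm$ by
$a(u,v)=\la a,u\wedge v\ra=\la au,v\ra$. Then $\la a,b\ra=-\frac12\tr(ab)$, and
\beq\label{square}
\tfrac12(a\wedge a)(u,v,w,z)=a(u,v)a(w,z)-a(u,w)a(v,z)+a(u,z)a(v,w).
\eeq

Throughout this section $\kk\subset\so(\mm)$ is a non-zero subalgebra acting irreducibly. Every symmetric
endomorphism of $\mm$ commuting with $\kk$ is thus a scalar. If $z\ne0$ and $z'$ are central in $\kk$,
this applies to $z^2\neq0$ and to $zz'$, so $z'$ is a multiple of $z$. Consequently
$$\kk=\kk_1\oplus\dots\oplus\kk_\ell,$$
where the ideals $\kk_i$ are simple, except possibly for one of dimension one. They are irreducible and
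pairwise non-isomorphic as $\kk$-modules. It follows that they are mutually orthogonal, that every
symmetric equivariant endomorphism of $\kk$ is a scalar on each of them, and that the invariant scalar
products on $\kk$ are
$$B_t=\bigoplus_i t_i^{-1}\la.,.\ra|_{\kk_i},\qquad t=(t_1,\dots,t_\ell),\quad t_i>0.$$
To each ideal we attach the invariant four-form
$$\theta_i:=\sum_a a\wedge a\in(\L^4\mm)^\kk,$$
where $a$ runs through a $\la.,.\ra$-orthonormal basis of $\kk_i$.

Given $t$, we denote by $\{a_k\}$ the $B_t$-orthonormal basis of $\kk$ obtained by multiplying the basis
of each $\kk_i$ by $\sqrt{t_i}$. We extend the bracket of $\kk$ to a skew-symmetric bracket on
$\gg:=\kk\oplus\mm$ by
$$[a,v]:=av,\qquad [u,v]:=\sum_k a_k(u,v)\,a_k,\qquad a\in\kk,\ u,v\in\mm.$$
The second formula is equivalent to $B_t(a,[u,v])=\la au,v\ra$ for all $a\in\kk$.

\begin{ede}
If this bracket satisfies the Jacobi identity, $\mm$ is an {\em $s$-representation of $(\kk,B_t)$}.
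We call $\mm$ an {\em $s$-representation of $\kk$} if this happens for some $t$.
\end{ede}

In that case $\gg$ has trivial center and the invariant scalar product $B_t+\la.,.\ra$, so $(\gg,\kk)$
is an irreducible symmetric pair of compact type. Conversely, the isotropy representation of such a pair
is an $s$-representation, for the scalar products induced by the Killing form of $\gg$.

\begin{elem}[\cite{ko56}, \cite{hz}]\label{jacobi}
$\mm$ is an $s$-representation of $(\kk,B_t)$ if and only if $\sum_it_i\theta_i=0$.
\end{elem}
\begin{proof}
The bracket is $\kk$-equivariant, which is the Jacobi identity with one entry in $\kk$. For
$u,v,w,z\in\mm$, formula \eqref{square} gives
$$\big\la[u,v]w+[v,w]u+[w,u]v,\,z\big\ra=\tfrac12\sum_k(a_k\wedge a_k)(u,v,w,z),$$
and $\sum_ka_k\wedge a_k=\sum_it_i\theta_i$.
\end{proof}

We next compute the scalar products of the forms $\theta_i$. For $a,b\in\so(\mm)$, with components
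taken in an orthonormal basis of $\mm$, formula \eqref{square} yields
\beq\label{trace}
\begin{split}
\la a\wedge a,b\wedge b\ra
&=\tfrac12\sum_{p,q,r,s}b_{pq}b_{rs}\,(a_{pq}a_{rs}-a_{pr}a_{qs}+a_{ps}a_{qr})\\
&=2\la a,b\ra^2-\tr(abab).
\end{split}
\eeq

\begin{elem}\label{obtuse}
In every non-trivial relation $\sum_it_i\theta_i=0$, the coefficients are all positive or all negative.
In particular, there is at most one such relation up to a factor.
\end{elem}
\begin{proof}
The endomorphism $-\sum a^2$ of $\mm$, summed over an orthonormal basis of $\kk_i$, is symmetric,
commutes with $\kk$ and has positive trace. It is thus a scalar $c_i>0$. Elements of different ideals
are orthogonal and commute, so \eqref{trace} gives
$$\la\theta_i,\theta_j\ra=-Nc_ic_j<0\qquad\hbox{for } i\ne j.$$
Changing the sign of the relation if necessary, assume that some coefficient is positive, and put
$$\eta:=\sum_{t_i>0}t_i\theta_i=\sum_{t_j\le0}|t_j|\,\theta_j.$$
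By the first expression, $\la\eta,\theta_j\ra<0$ whenever $t_j\le0$. The second one then gives
$|\eta|^2\le0$, so $\eta=0$. Hence there is no $j$ with $t_j\le0$. Finally, two independent relations
could be combined into a non-trivial one with $t_1=0$.
\end{proof}

\begin{elem}\label{span}
If $\mm$ is an $s$-representation of $(\kk,B_t)$, then $\theta_1,\dots,\theta_\ell$ span $(\L^4\mm)^\kk$.
\end{elem}
\begin{proof}
Evaluating both sides on $w,z\in\mm$ and using \eqref{square}, we see that the equation
$\sum_ka_k\wedge a_k=0$ can be written as
$$\sum_ka_ku\wedge a_kv=\sum_ka_k(u,v)\,a_k\qquad\forall u,v\in\mm.$$
The Casimir operator $C:=-\sum_ka_k^2$ acts on $\mm$ by the scalar $c=\sum_it_ic_i>0$. Apply it to
$v_1\wedge\dots\wedge v_p$, on which each $a_k$ acts as a derivation. The terms where $a_k$ acts twice on
the same factor contribute $pc$, and the others are given by the last identity. We get
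\beq\label{casimir}
C\tau=pc\,\tau-2\sum_ka_k\wedge\iota_k\tau\qquad\forall\tau\in\L^p\mm,
\eeq
where $\iota_k$ is the adjoint of the wedge product with $a_k$. For $p=2$ this shows that
\beq\label{image}
(2c-C)(\L^2\mm)=\kk.
\eeq

Now let $\Omega\in(\L^4\mm)^\kk$, and define a symmetric equivariant endomorphism $F$ of $\L^2\mm$ by
$\la F\sigma,\tau\ra=\la\Omega,\sigma\wedge\tau\ra$. Since $F$ commutes with $C$, it preserves $\kk$ by
\eqref{image}, and so acts on each $\kk_i$ by a scalar $f_i$. As $C\Omega=0$ and $\iota_k\Omega=Fa_k$,
formula \eqref{casimir} for $p=4$ reads
$$2c\,\Omega=\sum_ka_k\wedge Fa_k=\sum_if_it_i\theta_i.$$
\end{proof}

\begin{ath}\label{main}
Let $\kk\subset\so(\mm)$ be a non-zero irreducible subalgebra with $\ell$ minimal ideals. Then
$$\dim(\L^4\mm)^\kk\ge\ell-1,$$
with equality if and only if $\mm$ is an $s$-representation of $\kk$. In that case the scalar product
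$B$ for which $\mm$ is an $s$-representation of $(\kk,B)$ is unique up to a positive factor.
\end{ath}
\begin{proof}
By Lemma \ref{obtuse}, the span of the $\theta_i$ has dimension $\ell-1$ or $\ell$. The first case occurs
exactly when there is a relation with positive coefficients, which is then unique up to a factor. By
Lemma \ref{jacobi} this means that $\mm$ is an $s$-representation, and by Lemma \ref{span} the span is
then all of $(\L^4\mm)^\kk$.
\end{proof}

The following statement contains \cite[Cor.~2.6, Props.~2.8--2.10]{ms}. From now on, $\hh$ is a non-zero
Lie algebra of compact type, and its representations are orthogonal or unitary.

\begin{ecor}\label{crit}
Let $\mm$ be a faithful irreducible real representation of $\hh$, and let $B_\hh$ be an invariant scalar
product on $\hh$.
\begin{enumerate}
\item If $(\L^4\mm)^\hh=0$, then $\mm$ is an $s$-representation of $(\hh,B_\hh)$.
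\item Suppose that either $\mm$ has complex type, $\hh$ is semi-simple and $\zz=\uu(1)$, or $\mm$ has
quaternionic type and $\zz=\sp(1)$. Let $\zz$ act through the complex or quaternionic structure, and fix
an invariant scalar product $B_\zz$ on it. If $\dim(\L^4\mm)^{\hh\oplus\zz}=1$, then $\mm$ is an
$s$-representation of $(\hh\oplus\zz,B_\hh+rB_\zz)$ for exactly one $r>0$.
\end{enumerate}
If $\hh$ is simple, the converses of both implications hold.
\end{ecor}
\begin{proof}
An invariant complex structure is skew-symmetric, its symmetric part being a traceless scalar. We can
thus apply Theorem \ref{main} to $\kk=\hh$ and to $\kk=\hh\oplus\zz$. The hypotheses force $\ell=1$ and
$\ell=2$ respectively, with equality in the theorem. So $\hh$ is a single minimal ideal, and $B_\hh$ is
the restriction of exactly one multiple of $B$. For the converses, note that $\ell$ has these same values
when $\hh$ is simple.
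\end{proof}

\section{Consequences for complex representations}

In this section $V$ is a faithful irreducible complex representation of $\hh$. We write $\Delta_n$ and
$\Delta_n^+$ for the complex spin and half-spin representations, and $V_d$ for an irreducible
representation of dimension $d$ of an exceptional algebra. The tables are understood up to isomorphism
of pairs, so in particular up to duality and triality.

We use \'E.~Cartan's classification of irreducible symmetric pairs $(\gg,\kk)$ of compact type
(\cite[Ch.~X]{helgason}, \cite[pp.~312--314]{besse}) in the following form, where $\mm$ is the isotropy
representation.
\begin{enumerate}
\item[(a)] The pairs with $\kk$ simple are given by the table of Theorem \ref{real}, with $\kk=\hh$ and
$\mm\otimes\CM=V$.
\item[(b)] The pairs with $\kk=\hh_0\oplus\uu(1)$ and $\hh_0$ simple are given by the table of
Theorem \ref{com}, with $\mm=V$ regarded as a real space and $\uu(1)$ acting by scalars.
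\item[(c)] The pairs with $\kk=\hh\oplus\sp(1)$, $\hh$ simple, $\dim\mm\ge8$ and $\sp(1)$ acting by a
quaternionic structure are given by the table of Theorem \ref{quat}, with $\mm=V$ regarded as a real
space.
\end{enumerate}

\subsection{Real structures}
We begin with \cite[Thm.~3.1]{ms}, which is the case $\ell=1$.

\begin{ath}\label{real}
Suppose that $V$ has a real structure. Then $(\L^4V)^\hh=0$ if and only if $\hh$ is simple and $(\hh,V)$
is one of the following pairs:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Type & $\hh$ & $V$\\
\hline\hline
group & any simple algebra & $\hh\otimes\CM$\\ \hline
\rm BD I & $\so(n)$, $n=3$ or $n\ge5$ & $\CM^n$\\ \hline
\rm A I & $\so(n)$, $n=3$ or $n\ge5$ & $\Sym^2_0\CM^n$\\ \hline
\rm A II & $\sp(n)$, $n\ge2$ & $\L^2_0\CM^{2n}$\\ \hline
\rm F II & $\spin(9)$ & $\Delta_9$\\ \hline
\rm E I & $\sp(4)$ & $\L^4_0\CM^8$\\ \hline
\rm E IV & $\ff_4$ & $V_{26}$\\ \hline
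\rm E V & $\su(8)$ & $\L^4\CM^8$\\ \hline
\rm E VIII & $\spin(16)$ & $\Delta_{16}^+$\\ \hline
\end{tabular}
\end{center}
\end{ath}
\begin{proof}
Let $\mm$ be the real form of $V$. By Theorem \ref{main}, $(\L^4\mm)^\hh=0$ if and only if $\ell=1$ and
$\mm$ is an $s$-representation. The algebra $\hh$ is not abelian, since otherwise $\dim\mm=1$ and
$\so(\mm)=0$. So $\ell=1$ means that $\hh$ is simple, and (a) applies.
\end{proof}

\subsection{Irreducible second exterior powers}
Let now $\mm$ be the real space underlying $V$, and let $\uu(1)$ be spanned by its complex structure $I$.
As in \cite{ms}, we note that $I$ acts by $i(p-q)$ on the summand $\L^pV\otimes\L^q\bar V$ of
$\L^4(\mm\otimes\CM)$. Its kernel is therefore $\L^2V\otimes\L^2\bar V\cong\End(\L^2V)$, and
\beq\label{end}
\dim_\RM(\L^4\mm)^{\hh+\uu(1)}=\dim_\CM\End_\hh(\L^2V).
\eeq
This leads to Dynkin's list, in the form given in \cite[Thm.~3.3]{ms}.

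\begin{ath}\label{com}
The representation $\L^2V$ is irreducible if and only if $\hh=\hh_0$ or $\hh=\hh_0\oplus\uu(1)$, where
$\hh_0$ is simple and $(\hh_0,V)$ is one of the following pairs:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Type & $\hh_0$ & $V$\\
\hline\hline
\rm A III & $\su(n)$, $n\ge2$ & $\CM^n$\\ \hline
\rm D III & $\su(n)$, $n\ge3$ & $\L^2\CM^n$\\ \hline
\rm C I & $\su(n)$, $n\ge2$ & $\Sym^2\CM^n$\\ \hline
\rm BD I & $\so(n)$, $n=3$ or $n\ge5$ & $\CM^n$\\ \hline
\rm E III & $\spin(10)$ & $\Delta_{10}^+$\\ \hline
\rm E VII & $\ee_6$ & $V_{27}$\\ \hline
\end{tabular}
\end{center}
\end{ath}
\begin{proof}
By Schur's Lemma the center of $\hh$ is contained in $\RM I$, so $\hh=\hh_0$ or $\hh_0\oplus\uu(1)$
with $\hh_0:=[\hh,\hh]$. We may assume $\hh_0\ne0$, since otherwise $\L^2V=0$. The algebra
$\kk:=\hh_0\oplus\uu(1)$ acts irreducibly on $\mm$ and has $\ell\ge2$. By \eqref{end}, $\L^2V$ is
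irreducible if and only if $\dim(\L^4\mm)^\kk=1$. By Theorem \ref{main} this holds if and only if
$\ell=2$ and $\mm$ is an $s$-representation of $\kk$. Now apply (b).
\end{proof}

\subsection{Quaternionic structures}
Suppose finally that $V$ has a quaternionic structure $J$, and let $\sp(1)$ be spanned by $I$, $J$ and
$IJ$. Then $\L^2V=\L^2_0V\oplus\CM$, and $\L^2_0V$ has no trivial summand by Schur's Lemma. The next
result is \cite[Thm.~3.4]{ms}.

\begin{ath}\label{quat}
The representation $\L^2_0V$ is irreducible if and only if $\hh$ is simple and $(\hh,V)$ is one of the
following pairs:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Type & $\hh$ & $V$\\
\hline\hline
\rm C II & $\sp(n)$, $n\ge2$ & $\CM^{2n}$\\ \hline
\rm F I & $\sp(3)$ & $\L^3_0\CM^6$\\ \hline
\rm G & $\sp(1)$ & $\Sym^3\CM^2$\\ \hline
\rm E II & $\su(6)$ & $\L^3\CM^6$\\ \hline
\rm E VI & $\spin(12)$ & $\Delta_{12}^+$\\ \hline
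\rm E IX & $\ee_7$ & $V_{56}$\\ \hline
\end{tabular}
\end{center}
\end{ath}
\begin{proof}
The algebra $\kk:=\hh\oplus\sp(1)$ acts irreducibly on $\mm$ and has $\ell\ge2$. Suppose that $\L^2_0V$ is
irreducible. Then $N\ge8$, and $(\L^4\mm)^{\hh\oplus\uu(1)}$ has dimension two by \eqref{end}. Its element
$I\wedge I$ is not $\sp(1)$-invariant, because $I$ and $J$ are conjugate under $\mathrm{Sp}(1)$, whereas
\eqref{trace} gives
$$\la I\wedge I,J\wedge J\ra=N<\tfrac12N^2-N=|I\wedge I|^2.$$
Hence $\dim(\L^4\mm)^\kk\le1$. By Theorem \ref{main}, $\ell=2$ and $\mm$ is an $s$-representation of
$\kk$. Since $\dim V>1$, the algebra $\hh$ is not abelian. It is thus simple, and (c) applies.

Conversely, let $(\hh,V)$ be in the table, so that $\mm$ is an $s$-representation of $\kk$. As
$\mm\otimes\CM\cong V\otimes\CM^2$, the module $\L^2(\mm\otimes\CM)$ contains
$W:=\L^2_0V\otimes\Sym^2\CM^2$. No non-zero vector of $W$ is fixed by $\hh$ or by $\sp(1)$, so
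$W\cap(\kk\otimes\CM)=0$, and \eqref{image} shows that $C=2c$ on $W$. It follows that the Casimir operator
of $\hh$ is a scalar on $\L^2_0V$.

In each row of the table, the highest weight $\lambda$ of $V$ is a multiple of a fundamental weight. Let
$\alpha$ be the corresponding simple root. Then $\lambda-\alpha$ has multiplicity one in $V$, and all
weights of $V$ other than $\lambda$ are $\le\lambda-\alpha$. So $\mu:=2\lambda-\alpha$ has multiplicity one in
$\L^2V$ and dominates all its weights. As $\L^2V$ is non-trivial, $\mu\neq0$, and $\mu$ is the highest weight
of exactly one summand of $\L^2_0V$. Any other summand would have a highest weight $\nu<\mu$, and the two
Casimir eigenvalues would differ by $(\mu-\nu,\mu+\nu+2\rho)>0$, where $\rho$ is half the sum of the positive
roots. Therefore $\L^2_0V$ is irreducible.
\end{proof}

\section{Exceptional Lie algebras from spinors}

Let $\mm$ be an irreducible real spin or half-spin representation of $\spin(n)$, $n\ge5$. The Clifford
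products $\gamma_{pq}=e_pe_q$, $p<q$, act on $\mm$ as orthogonal complex structures. Each of them
anti-commutes with the $2(n-2)$ products that share exactly one index with it, and commutes with the rest.
They are mutually orthogonal, because the product of two distinct ones anti-commutes with some
$\gamma_{rs}$ and so has trace zero. With $d:=\binom n2$ and $\Theta:=\sum\gamma_{pq}\wedge\gamma_{pq}$,
formula \eqref{trace} gives
\beq\label{count}
\tfrac1N\la\Theta,\gamma_{pq}\wedge\gamma_{pq}\ra=\tfrac N2-d+4(n-2).
\eeq

\subsection{The algebra $\ee_8$}
We recover \cite[Prop.~4.1]{ms} and the construction of $\ee_8$ at the same time.

\begin{epr}
The real half-spin representation $\Sigma^+_{16}$ is an $s$-representation of $\spin(16)$, and
$(\L^4\Sigma^+_{16})^{\spin(16)}=0$.
\end{epr}
\begin{proof}
For $n=16$ and $N=128$ the right-hand side of \eqref{count} is $64-120+56=0$. Hence $|\Theta|^2=0$. Since
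$\Theta$ is a positive multiple of $\theta_1$, the two claims follow from Lemmas \ref{jacobi} and
\ref{span}.
\end{proof}

The only proper non-zero $\spin(16)$-submodules of $\gg=\spin(16)\oplus\Sigma^+_{16}$ are the two summands,
and neither is an ideal. So $\gg$ is a compact simple Lie algebra of dimension $248$, that is, $\ee_8$.

\subsection{The algebras $\ff_4$, $\ee_6$ and $\ee_7$}
For $n=9$ and $N=16$, \eqref{count} gives $8-36+28=0$. Thus $\mm$ is again an $s$-representation without
invariant four-forms.

For $(n,N)=(10,32)$ and $(12,64)$, the representation $\mm$ has complex and quaternionic type
respectively. Let $I_1,\dots,I_m$, with $m=1$ or $3$, be the standard basis of $\zz=\uu(1)$ or $\sp(1)$, and
put $\Theta_t:=\Theta+t\sum_jI_j\wedge I_j$. The $I_j$ commute with the $\gamma_{pq}$ and are orthogonal to
them, so by \eqref{trace}
\begin{align*}
\tfrac1N\la\Theta_t,\gamma_{pq}\wedge\gamma_{pq}\ra&=\tfrac N2-d+4(n-2)-mt,\\
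\tfrac1N\la\Theta_t,I_j\wedge I_j\ra&=-d+t\big(\tfrac N2+m-2\big).
\end{align*}
These two numbers are $3-t$ and $15t-45$ for $n=10$, and $6-3t$ and $33t-66$ for $n=12$. Hence
$\Theta_3=0$ in the first case and $\Theta_2=0$ in the second. By Lemma \ref{jacobi} and Theorem \ref{main},
$\mm$ is an $s$-representation of $\kk=\spin(n)\oplus\zz$, with exactly one invariant four-form up to a factor.

In all three cases $\mm$ has no zero weight, so the roots of $\gg$ are the roots of $\kk$ together with the
weights of $\mm$. These are the usual descriptions of the root systems of $\ff_4$, $\ee_6$ and $\ee_7$.

\end{document}
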